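\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\totb}[1]{\underline{#1}}
\newcommand{\ex}{\mathbf}
\newcommand{\Cr}{C^{\infty,\underline 1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}

\title[Universal families in any dimension]{Universal families for maps from exploded manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

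\begin{document}

\begin{abstract}
Let $f$ be a map from a complete exploded manifold, of any dimension, whose polytopes contain no lines. We construct a family of maps $\hat f$ containing $f$ that has universal tropical structure at each of its members and is equivariant for any prescribed compact group of symmetries. Near $f$, every other family containing $f$ is a small modification of a pullback of $\hat f$. This extends a theorem of Parker on stable curves. For arbitrary complete domains, we show that a versal family always exists, and determine exactly when it can be chosen universal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Exploded manifolds \cite{iec} form a category in which normal-crossing and toric degenerations are smooth families. These families are not locally trivial. Each fibre is built from charts indexed by polytopes, and the polytopes can change size and collapse as one moves in the base. It is therefore a basic problem to describe all the families that contain a given exploded manifold, or a given map $f$.

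Parker solved this problem for curves in \cite{uts}. He showed that the tropical structure of a curve with domain other than $\ex T$ has a universal extension. His main theorem \cite[Theorem 4.8]{uts} realizes this extension, when the curve is stable, by a family with an action of a finite group. These families underlie the Kuranishi charts of \cite{evc}.

\smallskip
We solve the problem for complete domains of every dimension, with no stability assumption. We begin with the tropical data. Theorem~\ref{trop} classifies the extensions of the tropical structure of $f$ by a finitely generated abelian group $D$ and a polytope in $D\otimes\R$. A versal extension always exists. A universal one exists if and only if an explicit group $A(f)$ of toric automorphisms of $f$ is trivial.

We then show that the tropical data is the only constraint on a family, and is a complete local invariant of its domain. By Theorem~\ref{realize}, every extension comes from a family, equivariantly for any compact group. By Lemma~\ref{map}, every morphism of extensions comes from a pullback of families of domains. The main result, Theorem~\ref{main}, applies when no polytope of the domain contains a line; for curves, this only excludes $\ex T$. It gives an equivariant family that is universal at each of its members, and it contains \cite[Theorem 4.8]{uts} as the case of stable curves.

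Theorem~\ref{general} treats all remaining domains. There is always a family that is versal at $f$, and it can be chosen universal at $f$ exactly when $A(f)$ is trivial. The stronger statement, that some family is versal at all of its members, is false in this generality; see Example~\ref{counter}. As an application, Corollary~\ref{smoothing} shows that a complete exploded manifold with bounded polytopes is a degeneration of a closed smooth manifold, which is unique up to diffeomorphism.

\smallskip
Universal extensions are the exploded counterpart of basic, or minimal, logarithmic structures. These were constructed for curves by F.~Kato \cite{Kato}, for stable maps by Gross--Siebert \cite{GS} and Abramovich--Chen \cite{AC}, and for semistable varieties and their products by Olsson \cite{Ols} and Li \cite{Li}. Wise \cite{Wise} constructed them for maps out of a fixed family of any dimension. For a single polytope, our universal base is Altmann's cone of Minkowski summands \cite{Alt,ACF}. Section~\ref{tropsec} combines ideas from these works with Parker's description by vertex positions and edge lengths.

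The main new point is that the tropical data is realized by an actual family in every dimension. The holomorphic analogue of this is false \cite{PP}, although it holds under Calabi--Yau hypotheses; see \cite{FFR,Eng}. The closest result for normal crossings of any dimension is the one-parameter symplectic smoothing of Farajzadeh Tehrani, McLean and Zinger \cite{FMZ}. We allow all toric local models and work over the whole universal base. We extend almost complex structures to our families, but make no claim about integrability or symplectic forms.

For curves, the family in \cite{uts} is written down from the standard model of a node, and the group action is extended using the equivariant charts of \cite[Appendix A]{cem}. In higher dimensions the singular strata are no longer isolated, and local models must be glued along strata that meet one another. We show that local models are unique up to equivariant isomorphism, and glue them two at a time. The interpolation and averaging of maps used for this follow \cite{uts}, and are combined with Bochner's linearization argument and the slice theorem.

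\section{Notation and definitions}

We follow the definitions of \cite{iec}; a short account is given in \cite{scgp}. Fix one of the two regularities, smooth or $\Cr$ \cite[Section 7]{iec}. All exploded manifolds, maps, functions and group actions have this regularity. Topological terms refer to the smooth part $\totl{\ex Z}$ of an exploded manifold $\ex Z$. A \emph{function}, as opposed to an exploded function, takes values in a finite-dimensional vector space, so it is defined on the smooth part.

A polytope $P$ is cut out by finitely many strict or non-strict integral-affine inequalities, and is \emph{complete} if it is closed. We write $P^\circ$ for its relative interior, $N_P$ for its lattice of integral vectors, and $\ex T_P$ for the standard chart with tropical part $P$. Faces are nonempty.

We use the inverse function theorem in the following form \cite[Section 2.3]{evc}: a map is an isomorphism near any point at which its derivative is bijective and the induced map of polytopes is an integral-affine isomorphism.

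Throughout, $\hat{\ex B}\to\ex G$ is a family of exploded manifolds, $\ex X$ is a complete connected exploded manifold with smooth part $Y:=\totl{\ex X}$, and
\[f:\ex X\longrightarrow\hat{\ex B}\]
is a map with image in one fibre. A \emph{family of maps} is a commutative diagram
\[\begin{array}{ccc}\ex X(\hat f)&\xrightarrow{\ \hat f\ }&\hat{\ex B}\\ \downarrow&&\downarrow\\ \ex F(\hat f)&\longrightarrow&\ex G\end{array}\]
whose left side is a family. Its restrictions to fibres are its \emph{members}. A morphism of families of maps is a pullback square of domains that commutes with the maps to $\hat{\ex B}$. We say that $\hat f$ \emph{contains} $f$ if a morphism $f\to\hat f$ is given.

\subsection{Tropical structure}

The tropical structure of $\ex Z$ assigns a polytope $\PP(z)$ to each $z\in\totl{\ex Z}$ \cite[Section 4]{iec}. It is a functor on the category $\ex Z_T$, whose morphisms are homotopy classes of paths that only pass into deeper strata. Transport along such a path is the inclusion of a face. A map of exploded manifolds induces a natural transformation of these functors, which sends interiors to interiors.

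A chart $\R^n\times\ex T_{\PP(z)}$ is \emph{centred} at $z$ if $z$ is the point where the real coordinates $t$ and all nonconstant smooth monomials vanish. A \emph{small chart} is a subset $\{|t|<\epsilon,\ |\zeta_i|<\epsilon\}$ of a centred chart, where the $\zeta_i$ generate the nonconstant smooth monomials. Its smooth part is a cone with vertex $z$, and its strata are connected and correspond to the faces of $\PP(z)$. Each of its points has a unique morphism to $z$ within the chart. So on a small chart, a functor with injective transport maps is given by its value at $z$ and a subobject for each face, compatible with inclusions of faces. Functors and natural transformations can be glued over open covers.

\subsection{Extensions of the tropical structure of a map}

\begin{defn}\label{defdef}
Let $\Delta$ be a complete polytope and let $p\in P^\circ$. A \emph{deformation} of $\Delta$ over $(P,p)$ is an integral-affine map of polytopes $\pi:\Delta'\to P$, with an identification of $\pi^{-1}(p)$ with $\Delta$, such that:
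\begin{enumerate}
\item[(a)] every point in the closure of $\Delta'$ that projects into $P$ lies in $\Delta'$;
\item[(b)] for each face $H'$ of $\Delta'$, the map $\pi$ sends $N_{H'}$ onto the lattice of the smallest face of $P$ containing $\pi(H')$.
\end{enumerate}
\end{defn}

Write $\Delta\subset\R^d$ as $\{\ell_i\geq0\}$, where $\ell_i(y)=\alpha_i\cdot y+a_i$ defines the facet $H_i$ and $\alpha_i$ is primitive. The letter $S$ denotes a minimal face of $\Delta$; it is a vertex unless $\Delta$ contains a line. A \emph{supporting function} of $\Delta$ is an integral-affine function $u\geq0$ on $\Delta$ that vanishes somewhere.

\begin{lemma}\label{poly}
Up to isomorphism, the deformations of $\Delta$ over $(P,p)$ are the polytopes
\[\Delta'=\{(s,y)\in P\times\R^d:\ \ell_i'(s,y):=\alpha_i\cdot y+a_i(s)\geq0\text{ for all }i\},\]
with $a_i(s)$ integral-affine and $a_i(p)=a_i$, that satisfy the following condition. For each $S$ there is an integral-affine map $\sigma_S:P\to\R^d$ such that $\ell_i'(s,\sigma_S(s))\geq0$ for all $s$ and $i$, with equality if $S\subset H_i$. Moreover:
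\begin{enumerate}
\item If a linear function attains its minimum over $\Delta$ on $S$, it attains its minimum over the fibre $\Delta_s$ at $\sigma_S(s)$. The fibre $\Delta_s$ is the sum of the convex hull of the $\sigma_S(s)$ and the recession cone of $\Delta$.
\item Each face $H$ of $\Delta$ is the fibre over $p$ of a unique face $H'$ of $\Delta'$, which is a deformation of $H$. These \emph{horizontal} faces are the faces that meet $\pi^{-1}(P^\circ)$.
\item A supporting function $u$ that vanishes on $S$ extends to the nonnegative function $u'(s,y):=du(y-\sigma_S(s))$ on $\Delta'$. Every nonnegative integral-affine function on $\Delta'$ is the sum of some $u'$ and a nonnegative function pulled back from $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta'$ be a deformation. By (b), we may choose coordinates in which $\Delta'\subset P\times\R^d$. Let $H'$ be a face, and let $Q$ be the smallest face of $P$ containing $\pi(H')$. By (a), $\pi(H')$ is closed in $Q$. It meets $Q^\circ$, and the intersection is open in $Q^\circ$, because each of its points is the image of an interior point of a face of $H'$, to which (b) applies. So $H'$ maps onto $Q$, and its interior maps onto $Q^\circ$. This gives (2).

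A facet of the closure of $\Delta'$ is either horizontal, or lies over a facet of the closure of $P$. In the second case its inequality holds on all of $P\times\R^d$. In the first case it has the form $\{\ell_i'=0\}$, and (b) shows that $a_i(s)$ is integral. A splitting of $N_{S'}\to N_P$ gives $\sigma_S$, with graph in the affine span of $S'$. On this span each $\ell_i'$ depends only on $s$. As $S'$ maps onto $P$, the required inequalities follow.

Conversely, let $\Delta'$ have the stated form. A linear function that attains its minimum on $S$ is a nonnegative combination of the $\alpha_i$ with $S\subset H_i$. This gives the first claim in (1), and the second follows by comparing minima of linear functions. For (3), the fibrewise minimum of a nonnegative integral-affine function $a$ is $a(s,\sigma_S(s))$ for some $S$, and subtracting it leaves a function $u'$. If $a$ defines the face $H'$, then $H'$ lies over the face $Q$ where this minimum vanishes, and contains the graph of $\sigma_S|_Q$. This gives (b), and (a) is clear.
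\end{proof}

In particular, deformations pull back along integral-affine maps of pointed polytopes.

\begin{defn}
An \emph{extension} of the tropical structure of $f$ over $(P,p)$ is a functor $\PP'$ from $\ex X_T$ to polytopes, whose transport maps are inclusions of faces, together with
\begin{itemize}
\item the structure on $\PP'(x)$ of a deformation of $\PP(x)$ over $(P,p)$, natural in $x$;
\item natural integral-affine maps $\PP'(x)\to\PP(f(x))$ extending $\PP f$.
\end{itemize}
A \emph{morphism} of extensions is an integral-affine map of pointed base polytopes together with an isomorphism of the first extension with the pullback of the second, respecting all this data. An extension is \emph{versal} if every extension has a morphism to it, and \emph{universal} if this morphism is always unique.
\end{defn}

The composite map from $\PP'(x)$ to the polytope of $\ex G$ is constant on $\PP(x)$, so it factors through $P$. The resulting map on $P$ is independent of $x$, because $Y$ is connected. The deformations of a point, a ray and an interval are the three local models in \cite[Definition 2.1]{uts}. So for curves we recover Parker's notion, except that we require $p$ to be interior, as it is for every extension that comes from a family.

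\subsection{Local models for families}

Call $\pi:\hat{\ex W}\to\ex F$ a \emph{local family} if $d\pi$ is surjective on tangent vectors and on integral vectors, and each map $\PP(x)\to\PP(\pi(x))$ satisfies condition (a) of Definition~\ref{defdef}. Condition (a) restates the lifting property for maps of $\ex T_{(0,l)}$ in the definition of a complete map. So a family \cite[Definition 10.1]{iec} is the same as a proper local family.

Given $\star\in\ex F$, we write
\[o:=\totl\star,\qquad P:=\PP(o),\qquad p:=\totb\star\in P^\circ .\]
Let $\ex F_0\cong\ex T_{P^\circ}$ be the set of points of $\ex F$ with smooth part $o$; it lies in every neighbourhood of $\star$. Let $\ex W_0$ be the restriction of $\hat{\ex W}$ over $\ex F_0$, and $\ex W$ the fibre over $\star$.

\begin{lemma}\label{normal}
Let $\pi$ be a local family, let $x\in\totl{\hat{\ex W}}$ lie over $o$, and fix a chart $\R^k\times\ex T_P$ centred at $o$. There is a chart centred at $x$ in which $\pi$ is the coordinate projection
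\[\R^n\times\R^k\times\ex T_{\Delta'}\longrightarrow\R^k\times\ex T_P ,\]
where $\Delta'$ is a deformation of the polytope $\Delta$ of $\ex W$ at $x$. Conversely, every such projection is a local family.
\end{lemma}

\begin{proof}
The integral vectors at a point of a stratum are the lattice of the corresponding face. So surjectivity on integral vectors is condition (b), and the converse follows.

By this surjectivity at $x$, the exploded coordinates of the base extend to a list of exploded functions whose tropical parts are integral-affine coordinates on $\PP(x)$. At a point over $x$, derivatives of functions vanish in the directions of $\ex T_{\PP(x)}$. As $\pi$ is a submersion, the real coordinates of the base therefore extend to coordinates on the stratum through $x$. By the inverse function theorem, all these functions together form a chart. The first paragraph of the proof of Lemma~\ref{poly} shows that $\Delta':=\PP(x)$ maps onto $P$, and that its interior meets the fibre $\Delta$ over $p$. The fibre of the chart over $\star$ is $\R^n\times\ex T_\Delta$.
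\end{proof}

The extension property in the next lemma is noted in \cite[Section 1.3]{reg}. We shall need an explicit formula for it.

\begin{lemma}\label{functions}
The spaces $\totl{\ex W}$ and $\totl{\ex W_0}$ both equal the preimage of $o$ in $\totl{\hat{\ex W}}$. Every function on $\ex W$ extends locally to $\hat{\ex W}$, and extends uniquely to $\ex W_0$.
\end{lemma}

\begin{proof}
Work in a chart from Lemma~\ref{normal} and omit the real coordinates. Normalize the base coordinates to equal $1$ at $\star$. By Lemma~\ref{poly}(3), the smooth monomials that are nonzero on $\ex W_0$ are those with tropical part of the form $u'$. They restrict to the nonzero smooth monomials of $\ex W$. So $\totl{\ex W}$ is a subspace of $\totl{\ex W_0}$, which is the preimage of $o$.

Take a point of $\ex W_0$ over the interior of $H'$. Choose $S\subset H$, and change the fibre coordinates so that $\sigma_S$ is constant. The smooth monomials that are nonzero at our point then involve only fibre coordinates. A point of $\ex W$ over $H^\circ$, whose fibre coordinates have the same coefficients in $\CC^*$, therefore has the same smooth part. This proves the first claim, and the uniqueness.

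Let $C_H$ be the tangent cone of $\Delta$ along $H$, modulo the directions of $H$. The closure of the stratum $H$ in $\totl{\ex T_\Delta}$ is $\totl{\ex T_{C_H}}$. A function $g$ on $\ex T_\Delta$ restricts to a function $g_H$ on $\ex T_{C_H}$ of the same regularity. For smooth functions this is clear. For $\Cr$ it holds because the operators, weights and standard vector fields that define the regularity on $\ex T_{C_H}$ are restrictions of those on $\ex T_\Delta$.

For $S\subset H$, the map $(s,y)\mapsto y-\sigma_S(s)$ defines a monomial map $r_H:\ex T_{\Delta'}\to\ex T_{C_H}$. On $\ex T_\Delta$ we have $g_H\circ r_H=e_Hg$, where $e_H$ is the operator that sets to zero the smooth monomials vanishing on the stratum $H$ \cite[Section 2.1]{reg}. These operators commute, and a product of them is the operator of the smallest face containing the given faces. The operator $e_S$ does not change values on the closure of the stratum $S$, and these closures cover $\totl{\ex T_\Delta}$. Hence $\prod_S(1-e_S)g=0$. Expanding gives $g=\sum_Hn_He_Hg$, for integers $n_H$ that are independent of $g$ and have sum $1$. The required extension is
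\begin{equation}\label{extform}\hat g:=\sum_Hn_H\,g_H\circ r_H .\end{equation}
For a locally defined $g$, first multiply by a cutoff function.
\end{proof}

By these two lemmas, a family of maps containing $f$ determines an extension of the tropical structure of $f$.

\begin{lemma}\label{central}
Let $\phi:\ex W\to\ex Z$ be a map, and suppose that $\PP\phi$ is extended to natural integral-affine maps $\PP_{\ex W_0}(x)\to\PP(\phi(x))$. Then $\phi$ extends uniquely to a map $\ex W_0\to\ex Z$ with this tropical structure.
\end{lemma}

\begin{proof}
In charts, the real components of $\phi$ extend uniquely by Lemma~\ref{functions}. An exploded component is a $\CC^*$-valued function times a monomial. The function extends uniquely, and the monomial has a unique extension with the prescribed tropical part. By naturality, the local extensions have the prescribed tropical structure at nearby points. They therefore agree on overlaps.
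\end{proof}

Consider a chart $V\times\ex T_Q$, with $V$ a real vector space. The vector space $V\oplus(N_Q\otimes\CC)$ acts on it by
\[(t,\tilde z)+(a,b):=(t+a,e^b\tilde z).\]
Suppose that two maps $\phi,\psi$ into this chart have the same tropical part at $x$ and agree at the points over $x$. Then near $x$ we have $\psi=\phi+\delta$, for a unique function $\delta$ with $\delta(x)=0$. If $\phi$ and $\psi$ have the same composite with a coordinate projection, then $\delta$ is vertical for that projection.

We can therefore \emph{average} a family $\phi_g$ of such maps over a compact Lie group, by taking $\phi+\int(\phi_g-\phi)\,dg$. The result has the same regularity and does not depend on $\phi$. Call a map of charts \emph{linear} if it is the product of a linear map and a monomial map. Averaging commutes with precomposition, and with postcomposition by linear maps.

\begin{lemma}\label{slice}
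Let $G$ be a compact Lie group.
\begin{enumerate}
\item If $G$ acts on $\ex Z$ and fixes $z\in\totl{\ex Z}$, then it acts linearly in some chart centred at $z$. If $\ex Z\to\ex Z_1$ is an equivariant local family and such a chart is given on $\ex Z_1$, the chart at $z$ can be chosen so that this map is a coordinate projection.
\item Suppose that $G$ acts on a local family $\hat{\ex W}\to\ex F$ and fixes $o$. Let $x$ lie over $o$, with stabilizer $G_x$. A neighbourhood of the orbit of $x$ is equivariantly isomorphic to $G\times_{G_x}\Sigma$. Here $\Sigma$ is a neighbourhood of the centre in some $V'\times\ex T_{\PP(x)}$, on which $G_x$ acts linearly and $\pi$ is a coordinate projection.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start with a chart $\kappa$ centred at $z$, with values in $V\times\ex T_{\PP(z)}$. In the relative case take $\kappa$ from Lemma~\ref{normal}. For $g\in G$, let $\lambda_g$ be the product of the derivative of $g$ along the stratum at $z$ with the monomial map by which $g$ acts on the points over $z$. This is a linear action of $G$. The average of the maps $\lambda_g^{-1}\kappa g$ is equivariant, and has the form $\kappa+\delta$. At $z$, the derivative of $\delta$ vanishes on $N_{\PP(z)}\otimes\CC$ and sends $V$ into $N_{\PP(z)}\otimes\CC$. So $\kappa+\delta$ is a chart by the inverse function theorem. In the relative case $\delta$ is vertical, so the projection is unchanged.

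For (2), apply (1) to $G_x$. The tangent space to the orbit is an invariant subspace of $V$, and is vertical. Let $V'$ be an invariant complement, and let $\Sigma$ be a small invariant neighbourhood of the centre in $V'\times\ex T_{\PP(x)}$. The map $G\times_{G_x}\Sigma\to\hat{\ex W}$ is a local isomorphism along the compact set $G/G_x$ and is injective on it. So it is an open embedding when $\Sigma$ is small enough.
\end{proof}

\section{Construction of versal and universal extensions of tropical structure}\label{tropsec}

For $x\in Y$, let $N_x$ and $B_x$ be the lattices of $\PP(x)$ and $\PP(f(x))$. These form functors on $\ex X_T$, and $f$ induces $f_*:N\to B$. Let $L_x\subset N_x$ be the lattice of directions of lines contained in $\PP(x)$, and let
\[K_x:=\ker(f_*:L_x\to B_x).\]
A complete polytope and its faces contain lines in the same directions, and transport is injective. So $L$ and $K$ are local systems on $Y$. Define
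\[A(f):=\{\text{flat sections of }L\otimes\CC^*\text{ with trivial image in }B\otimes\CC^*\}.\]
This group acts on $\ex X$ by multiplying exploded coordinates. The action preserves $f$, and is trivial on the smooth part and on the tropical structure. If no polytope of $\ex X$ contains a line, then $K$ and $A(f)$ are trivial.

In this section we translate base polytopes so that $p=0$.

\begin{thm}\label{trop}
There is a finitely generated abelian group $D=D(f)$, and a polytope $P_D\subset D\otimes\R$ with $0$ in its interior, with the following properties.
\begin{enumerate}
\item Isomorphism classes of extensions over $(P,0)$ correspond to homomorphisms $\theta:N_P\to D$ such that $P\subset P_\theta:=\theta^{-1}(P_D)$. This correspondence commutes with pullback. We call $\theta$ the \emph{class} of the extension.
\item Call an extension \emph{full} if $\theta$ is surjective and $P=P_\theta$. Full extensions exist and are versal.
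\item A universal extension exists if and only if $A(f)$ is trivial. In that case $D$ is free, and the universal extension is the full extension whose class is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
We first classify the linear data of an extension, and then find the inequalities under which linear data comes from polytopes.

\step{Step 1: linear extensions.}
A \emph{linear extension} over a lattice $N_0$ is an exact sequence of functors on $\ex X_T$,
\[0\to N\to E\to N_0\to0,\]
with $N_0$ constant, together with a natural map $E\to B$ extending $f_*$. An extension $\PP'$ over $P$ gives a linear extension over $N_P$, in which $E_x$ is the lattice of $\PP'(x)$.

Let $C^\bullet$ be the complex $[N\to B]$, in degrees $0$ and $1$, in the abelian category of functors from $\ex X_T$ to abelian groups. Put
\[D^0:=\Ext^0(\Z,C^\bullet),\qquad D:=\Ext^1(\Z,C^\bullet).\]
A linear extension is an extension of $N_0$ by $N$ with a splitting of its pushout to $B$. So the isomorphism classes of linear extensions form the group $\Ext^1(N_0,C^\bullet)=\Hom(N_0,D)$, and each has automorphism group $\Hom(N_0,D^0)$.

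We have $N_y=L_y$ on the strata of minimal faces. So a compatible family of elements of the $N_x$ lies in $L$, and the same holds modulo any integer $n\geq1$. Therefore $D^0=H^0(Y,K)$, and $\Ext^0(\Z,C^\bullet/n)$ is the $n$-torsion subgroup $A(f)[n]$. Multiplication by $n$ on $C^\bullet$ gives an exact sequence
\begin{equation}\label{torsion}0\to D^0/nD^0\to A(f)[n]\to D[n]\to0 .\end{equation}

\step{Step 2: local description.}
Fix $x\in Y$. Put $\Delta=\PP(x)\subset\R^d$ and $R=\PP(f(x))$, and let $\varphi:\Delta\to R$ be the tropical part of $f$, with linear part $\varphi_*$. For a face $H$ of $\Delta$, let $B_H$ be the lattice of the smallest face of $R$ containing $\varphi(H)$. A \emph{velocity} is a collection of elements $v_H\in\Z^d/N_H$ and $b\in N_R$ such that
\begin{equation}\label{velocity}
v_H\equiv v_{H_1}\bmod N_{H_1}\ \text{ whenever }H\subset H_1,\qquad b+\varphi_*v_H\in B_H .
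\end{equation}
Let $D_x$ be the group of velocities modulo the translations $(v_H,b)\mapsto(v_H+w,b-\varphi_*w)$ for $w\in\Z^d$. This group does not change if we regard $\Delta$ as lying in a larger affine space, or $R$ as a face of a larger polytope: translate so that $v_\Delta=0$.

Take a small chart centred at $x$ that $f$ maps into a small chart centred at $f(x)$. The linear extensions over $\Z$ on this chart are classified by $D_x$. Indeed, after splitting $E_x=\Z^d\oplus\Z$, the subgroup attached to $H$ is $N_H+\Z(v_H,1)$, and the map to $B_x$ is $(w,k)\mapsto\varphi_*w+kb$. Changing the splitting is a translation. For $y$ in the chart, restriction to the faces of $\PP(y)$ gives a map $D_x\to D_y$.

Cover $Y$ by finitely many such charts, centred at points $x_j$. An element in the kernel of $D\to\prod_jD_{x_j}$ is locally trivial, so it is determined by its torsor of trivializations, which is a torsor under $K$. The kernel therefore embeds in $H^1(Y,K)$. This group is finitely generated, because $Y$ is compact and locally contractible and so has finitely generated fundamental group. Hence $D$ is finitely generated.

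\step{Step 3: the inequalities.}
Let $u$ range over a finite list of integral-affine functions whose inequalities, $u\geq0$ or $u>0$, define $R$. The functions $\ell_i$ and $u\circ\varphi$ are bounded below on $\Delta$, so they are constant along its lines. We thus have well-defined integral-affine functions on $D_x\otimes\R$,
\[\rho_{S,i}:=\ell_i(S)+\alpha_i\cdot(v_S-v_{H_i}),\qquad \rho_{S,u}:=u(\varphi(S))+du(b+\varphi_*v_S).\]
The \emph{inequalities at $x$} are $\rho_{S,i}\geq0$, together with $\rho_{S,u}\geq0$ or $\rho_{S,u}>0$ according to the type of $u$. By (\ref{velocity}), each of these functions is either positive at $0$ or identically zero, and the strict ones are positive at $0$. So the inequalities at the finitely many points $x_j$ define a polytope $P_D\subset D\otimes\R$ with $0$ in its interior.

Take a linear extension over $N_P$ with class $\theta$, and split it at $x$. Its velocities $v_H(s)$ and $b(s)$ depend linearly on $s\in N_P\otimes\R$. By Lemma~\ref{poly}, the only possible deformation of $\Delta$ and map to $R$ with this linear data are given by
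\[\ell_i'(s,y)=\ell_i(y)-\alpha_i\cdot v_{H_i}(s),\qquad\varphi'(s,y)=\varphi(y)+b(s).\]
We may take $\sigma_S(s)=y_S+v_S(s)$, with $y_S\in S$ and $v_S$ lifted to an integral linear map to $\R^d$. Then
\begin{equation}\label{rho}\rho_{S,i}(s)=\ell_i'(s,\sigma_S(s)),\qquad\rho_{S,u}(s)=u\bigl(\varphi'(s,\sigma_S(s))\bigr).\end{equation}
By Lemma~\ref{poly}, these formulas define a deformation $\Delta'$ over $P$ if and only if every $\rho_{S,i}$ is nonnegative on $P$. By part (1) of that lemma, $\varphi'(\Delta')\subset R$ if and only if the remaining inequalities at $x$ hold on $P$.

In that case the horizontal face $H'$ has the lattice prescribed by the linear extension, and maps into the face of $R$ with lattice $B_H$. So we obtain an extension on the whole small chart. It is uniquely determined by the linear extension, so these local extensions glue. Isomorphisms of linear extensions induce isomorphisms of the polytopes just constructed, and conversely. This proves (1).

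\step{Step 4: versality and universality.}
By Step 3, a morphism from an extension $(P_1,\theta_1)$ to an extension $(P,\theta)$ consists of
\begin{itemize}
\item a homomorphism $a:N_{P_1}\to N_P$ with $\theta a=\theta_1$ and $a(P_1)\subset P$;
\item an element of a torsor under $\Hom(N_{P_1},D^0)$.
\end{itemize}
If $P=P_\theta$, the condition $a(P_1)\subset P$ is automatic. If $\theta$ is surjective, then $a$ exists because $N_{P_1}$ is free. Since $D$ is finitely generated, this proves (2). If $D$ is free and $D^0=0$, the full extension whose class is an isomorphism is universal.

Conversely, let $(P,\theta)$ be universal. Each element of $D$ is the class of an extension over every sufficiently short open interval. Existence and uniqueness of morphisms from these extensions show that $\theta$ is bijective and $D^0=0$.

Finally, $A(f)$ is a subgroup of a complex torus defined by monomial equations, so it is trivial if and only if it has no torsion. By (\ref{torsion}), this happens if and only if the lattice $D^0$ is zero and $D$ is free.
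\end{proof}

\begin{remark}\label{concrete}
Suppose that $K=0$. Local isomorphisms of linear extensions are then unique, so they glue. Thus $D$ is the subgroup of $\prod_jD_{x_j}$ consisting of the collections whose restrictions to $D_y$ agree whenever $y$ lies in two of the charts.

Suppose further that $L=0$. After translating so that $v_{S_0}=0$ for one vertex $S_0$, the group $D_x$ is the lattice of solutions of integral linear equations in the $v_S$ and $b$. So $D$ is also the lattice of solutions of integral linear equations, and $D\otimes\R$ is the space of compatible real velocities. It follows that $\Hom(D,\Z)$ is generated by the functions
\[\alpha\cdot(v_S-v_{S_0})\quad\text{and}\quad\beta(b+\varphi_*v_S)\]
at the points $x_j$, where $\alpha$ and $\beta$ are integral covectors. For a curve, these are the changes in edge lengths and vertex positions, as in \cite[Remark 3.3]{uts}.
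\end{remark}

\section{Families of maps with universal tropical structure}

We first build a family over the interior of the base polytope, where there are no choices, and then extend it equivariantly over the boundary. After that we prove that fullness is an open condition, and compare our family with all others.

\begin{defn}
A family of maps containing $f$ has \emph{full}, \emph{versal} or \emph{universal tropical structure at $f$} if the extension it determines has that property.
\end{defn}

\begin{lemma}\label{f0}
Let $\PP'$ be an extension over $(P,p)$, and choose $\star\in\ex F_0:=\ex T_{P^\circ}$ with tropical part $p$. There is a family of maps $f_0:\ex X_0\to\hat{\ex B}$ over $\ex F_0$, containing $f$ over $\star$, whose tropical structure is the restriction of $\PP'$ over $P^\circ$.
\end{lemma}

\begin{proof}
Cover $\ex X$ by small charts $U\subset\R^n\times\ex T_{\PP(x)}$. Identify $\ex T_{\PP(x)}$ with the fibre of $\ex T_{\PP'(x)}$ over $\star$. Let $U_0$ be the open subset of $\R^n\times\ex T_{\PP'(x)}|_{\ex F_0}$ with the same smooth part as $U$. By Lemma~\ref{central}, the transition maps of $\ex X$ extend uniquely to the sets $U_0$, with the tropical structure given by $\PP'$. By uniqueness, the extensions satisfy the cocycle condition and commute with the projections to $\ex F_0$. They define a local family $\ex X_0$ with smooth part $Y$, which is a family because $Y$ is compact. The same lemma extends $f$ and the map $\star\to\ex G$, and shows that the resulting square commutes.
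\end{proof}

The next lemma is used to glue domains, to extend $f_0$, and to compare families.

\begin{lemma}\label{extend}
Let a compact Lie group $G$ act on local families $\pi:\hat{\ex W}\to\ex F$ and $\varpi:\ex Z\to\ex Z_1$, fixing $o\in\totl{\ex F}$. Let $\mu:\ex F\to\ex Z_1$ and $\phi_0:\ex W_0\to\ex Z$ be equivariant maps with $\varpi\phi_0=\mu\pi$. Suppose that at each $x$, the tropical part of $\phi_0$ extends to an integral-affine map $\PP_{\hat{\ex W}}(x)\to\PP(\phi_0(x))$. Let $C\subset\totl{\ex W_0}$ be compact and invariant.

Then there is an equivariant map $\phi$, defined on a neighbourhood of $C$ in $\hat{\ex W}$, that agrees with $\phi_0$ on $\ex W_0$ and satisfies $\varpi\phi=\mu\pi$. If $\mu$ is the identity and $\phi_0$ is an open embedding into the restriction of $\ex Z$ over $\ex F_0$, then $\phi$ is an open embedding near $C$.
\end{lemma}

\begin{proof}
\step{Extension near an orbit.}
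Let $x\in C$, and take $G\times_{G_x}\Sigma$ from Lemma~\ref{slice}(2). Equivariant maps on this set are the same as $G_x$-equivariant maps on $\Sigma$. By Lemma~\ref{slice}(1), choose charts centred at $\phi_0(x)$ and $\mu(o)$ in which $G_x$ acts linearly and $\varpi$ is a coordinate projection.

Define a map $\phi$ from $\Sigma$ to this chart on $\ex Z$ as follows. The components pulled back from $\ex Z_1$ are those of $\mu\pi$. Each other component of $\phi_0$ is a function, or a function times a monomial; extend the function by Lemma~\ref{functions} and keep the monomial. By the hypothesis on tropical parts, this gives a map into the chart once $\Sigma$ is small enough.

The maps $g^{-1}\phi g$, for $g\in G_x$, all extend $\phi_0$ and cover $\mu$. They have the same tropical part, because the polytope of $\ex W_0$ is dense in that of $\hat{\ex W}$. Their average is an equivariant extension of $\phi_0$ covering $\mu$.

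\step{Patching.}
Cover $C$ by finitely many compact invariant subsets, each contained in one of the sets $G\times_{G_x}\Sigma$. Suppose that an extension $\phi^1$ has been constructed near the union $C_1$ of some of them. Let $C_2$ be the next one, with its extension $\phi^2$.

On $\Sigma$, near $C_1\cap C_2$, we have $\phi^1=\phi^2+\delta$, where $\delta$ is vertical and $G_x$-equivariant, and vanishes on $\ex W_0$. Choose a $G_x$-invariant cutoff function $\chi$ on $\Sigma$, equal to $1$ near $C_1\cap C_2$ and supported where $\delta$ is defined. Then $\phi^2+\chi\delta$ gives an equivariant extension near $C_2$ that covers $\mu$ and agrees with $\phi^1$ near $C_1\cap C_2$. As $C_1$ and $C_2$ are compact, the two maps define an extension near $C_1\cup C_2$. Induction gives $\phi$.

\step{The last claim.}
The polytopes of a local family over $o$ are the closures, over $P$, of their parts over $P^\circ$. So under the extra hypotheses, $\phi$ induces isomorphisms of polytopes along $C$. Its derivative there is bijective on vertical vectors and covers the identity. Hence $\phi$ is a local isomorphism along the compact set $C$. It is injective on $C$, so it is injective near $C$.
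\end{proof}

Recall that an almost complex structure on $\ex X$ is an endomorphism $J$ of $T\ex X$ with $J^2=-1$, such that $(Jv)\tilde w=i(v\tilde w)$ for all integral vectors $v$ and exploded functions $\tilde w$ \cite[Definition 8.1]{iec}. By Lemma~\ref{functions}, it extends uniquely to a fibrewise almost complex structure on $\ex X_0$.

\begin{thm}\label{realize}
Let $\PP'$ be any extension over $(P,p)$, and let $f_0$ be the family from Lemma~\ref{f0}. Let a compact Lie group $G$ act on $f_0$, and suppose that the induced action on the affine span of $P$ preserves $P$. Then $f_0$ extends to a $G$-equivariant family of maps $\hat f$, over a neighbourhood of $\ex F_0$ in $\ex T_P$, whose tropical structure at $f$ is $\PP'$.

Any $G$-invariant fibrewise almost complex structure on $\ex X_0$ extends to one on $\ex X(\hat f)$, after shrinking the base.
\end{thm}

\begin{proof}
The group $G$ acts on $\ex F_0$ by monomial maps, so the action extends to $\ex T_P$. A \emph{thickening} of an invariant open set $W\subset Y$ is an equivariant local family $\hat{\ex W}\to\ex T_P$, with an equivariant identification of its restriction over $\ex F_0$ with $\ex X_0|_W$. The polytope of a thickening at $x\in W$ is necessarily $\PP'(x)$, since this is the closure over $P$ of the polytope of $\ex X_0$.

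\step{Local thickenings.}
By Lemma~\ref{slice}(2), a neighbourhood in $\ex X_0$ of the orbit of $x$ is $G\times_{G_x}\Sigma_0$, with $\Sigma_0$ open in $V'\times\ex T_{\PP'(x)}|_{\ex F_0}$. The action of $G_x$ is linear and preserves $P$, so it preserves $\PP'(x)$ and extends to $V'\times\ex T_{\PP'(x)}$. Let $\Sigma$ be the union of $\Sigma_0$ with the points of this chart that do not lie over $\ex F_0$. It is open and invariant. The map
\[G\times_{G_x}\Sigma\longrightarrow\ex T_P,\qquad[g,w]\longmapsto g\,\pi(w)\]
is a local family, because the defining conditions hold on $\Sigma$ and are $G$-invariant. It is a thickening of a neighbourhood of the orbit.

\step{Gluing two thickenings.}
Let $C_1,C_2\subset Y$ be compact and invariant, and let $\hat{\ex W}_j$ be a thickening of a neighbourhood $W_j$ of $C_j$. We construct a thickening of a neighbourhood of $C_1\cup C_2$.

By Lemma~\ref{extend}, the identity of $\ex X_0$ extends to an equivariant open embedding $\psi$, over $\ex T_P$, of a neighbourhood of $C_1\cap C_2$ in $\hat{\ex W}_1$ into $\hat{\ex W}_2$. Choose an invariant open set $O\supset C_1\cap C_2$ with compact closure in the domain of $\psi$. Choose compact neighbourhoods $C_j^+\subset W_j$ of $C_j$ in $Y$. The set
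\[\Theta:=\{(a,\psi(a)):a\in\bar O\setminus O\}\cup\{(a,a):a\in(C_1^+\cap C_2^+)\setminus O\}\]
is compact in $\totl{\hat{\ex W}_1}\times\totl{\hat{\ex W}_2}$. It is disjoint from $C_1\times C_2$, because $\psi$ is the identity on $Y$ and $C_1\cap C_2\subset O$. So there are invariant open neighbourhoods $Z_j$ of $C_j$ in $\hat{\ex W}_j$ such that $Z_1\times Z_2$ misses $\Theta$ and $Z_j\cap Y\subset C_j^+$.

Glue $Z_1$ to $Z_2$ along $\psi|_O$. The graph of $\psi|_O$ is closed in $Z_1\times Z_2$, because this product misses the first part of $\Theta$. So the glued space has Hausdorff smooth part. Every point of $Y$ that lies in both $Z_1$ and $Z_2$ is glued to itself, because the product misses the second part of $\Theta$. The result is therefore a thickening.

\step{The family of domains.}
By compactness and induction, there is a thickening of all of $Y$. Let $O$ be a relatively compact invariant neighbourhood of $Y$ in it. The image of $\bar O\setminus O$ in $\totl{\ex T_P}$ is compact and does not contain $o$. Over its complement, $O$ is proper, and so is a family.

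\step{The map to $\hat{\ex B}$.}
The map $\ex F_0\to\ex G$ is invariant and is monomial in a chart. Its tropical part extends to $P$, so the same formula gives an invariant map $\mu$ from a neighbourhood of $\ex F_0$ to $\ex G$. The maps $\PP'(x)\to\PP(f(x))$ extend the tropical part of $f_0$. Lemma~\ref{extend}, applied with $\varpi$ equal to $\hat{\ex B}\to\ex G$, extends $f_0$ to an invariant map $\hat f$ near $Y$. By properness, $\hat f$ is defined on the whole family after shrinking the base.

\step{Almost complex structures.}
For an integral vector $v$, let $iv$ be the vector characterized by $(iv)\tilde w=i(v\tilde w)$ for all exploded functions $\tilde w$. Call an endomorphism of the vertical tangent bundle \emph{standard} if it sends $v$ to $iv$ and $iv$ to $-v$ for all vertical integral vectors $v$. This condition is preserved by affine combinations.

In a chart, regard $J$ as a matrix in the standard frame and extend it by (\ref{extform}). At a point $w$, the term $J_H\circ r_H$ is a value of $J$ on the stratum of some face $H_1$ of $\Delta$, and the tropical part of $w$ lies in $H_1'$. The vertical integral vectors at $w$ therefore lie in $N_{H_1}$. So each term is standard, and so is the extension.

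Combine the local extensions by a partition of unity, and average over $G$. This gives an invariant standard endomorphism $\hat J$ near $Y$ that equals $J$ on $Y$. Then $\hat J(-\hat J^2)^{-1/2}$ is defined near $Y$, is standard and invariant, squares to $-1$, and equals $J$ on $Y$.
\end{proof}

\begin{lemma}\label{open}
Suppose that $K=0$. If $\hat f$ has full tropical structure at $f$, then it has full tropical structure at every member $f'$ sufficiently close to $f$. The same holds for universal tropical structure.
\end{lemma}

\begin{proof}
Let $\theta:N_P\to D(f)$ be the class at $f$. Let $f'$ have domain $\ex X'$ and lie over $\star'$, whose tropical part $q$ is in the interior of the face $Q$ of $P$. The class at $f'$ is a homomorphism $\theta':N_Q\to D(f')$. We compare the two classes by means of a map $D(f')\to D(f)$.

\step{The nearby fibre in a chart.}
Let $\hat U$ be a small chart as in Lemma~\ref{normal}, centred at $x\in Y$, that $\hat f$ maps into a small chart centred at $f(x)$. Put $U':=\hat U\cap\ex X'$. The polytopes of $U'$ are faces of $\Delta_q$. We claim that for $\star'$ close to $\star$:
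\begin{enumerate}
\item[$(*)$] the stratum of $U'$ attached to each face of $\Delta_q$ is nonempty and connected, and its closure meets the stratum attached to $\Delta_q$.
\end{enumerate}
Write the exploded fibre coordinates as $c\,\mathfrak t^y$, with $c\in(\CC^*)^d$. On a given stratum, the conditions $|\zeta_i|<\epsilon$ are linear inequalities in $\log|c|$. So each stratum is connected.

For each $S$, choose a monomial section of $\pi$ with tropical part $\sigma_S$ whose value at $\star$ lies in $\hat U$. Its value at $\star'$ lies in $U'$ when $\star'$ is close to $\star$. Every face of $\Delta_q$ contains some $\sigma_S(q)$. Moving $y$ into the interior of that face only replaces some $\zeta_i$ by $0$. So each stratum is nonempty.

Finally, let $w$ point from an interior point of a face to an interior point of $\Delta_q$, and replace $c$ by $\tau^wc$ with $\tau\to0^+$. This does not increase any $|\zeta_i|$, and converges to the stratum of $\Delta_q$. This proves $(*)$.

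The polytopes $\Delta_q$ and $\Delta$ have the same recession cone, and their maps to $R$ have the same linear part. So the local system $K$ also vanishes for $f'$.

\step{Specialization.}
Let $\xi\in D(f')$. Its local classes are constant along strata and compatible with restriction. By $(*)$, they are therefore given on $U'$ by a single velocity $(v,b)$ of $\Delta_q$, up to translation.

For a face $H$ of $\Delta$, let $H_q$ be the fibre of $H'$ over $q$. This is a face of $\Delta_q$, with $N_{H_q}\subset N_H$ and $B_{H_q}\subset B_H$. So
\[v_H:=v_{H_q}\bmod N_H\]
and the same $b$ form a velocity of $\Delta$. This defines an element $\xi_x\in D_x$. The construction commutes with passing from $\Delta'$ to a horizontal face. Hence if a second such chart, centred at $y$, lies in $\hat U$ and satisfies $(*)$, then $\xi_x$ restricts to $\xi_y$.

Choose finitely many charts $\hat U_j$, centred at points $x_j$, and compact sets $C_j\subset\hat U_j\cap Y$ whose interiors cover $Y$. Cover each $C_j\cap C_k$ by finitely many charts contained in $\hat U_j\cap\hat U_k$. Take $\star'$ so close to $\star$ that $(*)$ holds for all these charts and the $\hat U_j$ cover $\ex X'$. Then $\ex X'$ is connected, and $\xi_{x_j}$ and $\xi_{x_k}$ agree on $C_j\cap C_k$. Since $K=0$, they glue as in Remark~\ref{concrete}, and we obtain a homomorphism
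\[\spe:D(f')\longrightarrow D(f).\]

Every minimal face of $\Delta_q$ has the form $S_q$, and $N_{S_q}=N_S$. So if $\xi_x=0$, then the velocity of $\Delta_q$ is a translation. It follows that $\spe$ is injective. For $n\in N_Q$, both $\theta(n)$ and $\theta'(n)$ have velocities $d\sigma_S(n)$ on minimal faces, and $b=d\varphi'(n,0)$. Hence
\begin{equation}\label{sptheta}\spe\circ\,\theta'=\theta|_{N_Q}.\end{equation}

\step{Surjectivity of $\theta'$.}
Given $\xi\in D(f')$, write $\spe(\xi)=\theta(n)$. Consider one of the functions (\ref{rho}) at a point $x_j$, and suppose that it vanishes at $q$.
\begin{itemize}
\item If it is $\rho_{S,i}$, then $S_q\subset(H_i)_q$. By (\ref{velocity}) for $\Delta_q$, we have $\alpha_i\cdot(v_S-v_{H_i})=0$ for $\spe(\xi)$.
\item If it is $\rho_{S,u}$, then $du$ vanishes on $B_{S_q}$. So $du(b+\varphi_*v_S)=0$ for $\spe(\xi)$.
\end{itemize}
In both cases its linear part vanishes on $n$. As $P=P_\theta$, the functions (\ref{rho}) that vanish at $q$ cut out the affine span of $Q$. So $n\in N_Q$. By (\ref{sptheta}) and the injectivity of $\spe$, we get $\xi=\theta'(n)$.

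\step{The base polytope.}
Regard $P_{\theta'}$ as a polytope in the affine span of $Q$, with origin $q$. It contains $Q$. The extension of $f'$ over $P_{\theta'}$ contains a deformation of each $\Delta_q$, whose sections and map to $R$ are the affine continuations of $\sigma_S$ and $\varphi'$. So the inequalities for $\rho_{S,u}$ hold on $P_{\theta'}$.

Choose a minimal face $S_1\subset H_i$. The function $\alpha_i$ attains its minimum over $\Delta_q$ at $\sigma_{S_1}(q)$. By Lemma~\ref{poly}(1), applied to this deformation of $\Delta_q$,
\[\rho_{S,i}=\alpha_i\cdot(\sigma_S-\sigma_{S_1})\geq0\quad\text{on }P_{\theta'} .\]
Therefore $P_{\theta'}\subset P$, and so $P_{\theta'}=Q$. Thus the extension at $f'$ is full.

If the extension at $f$ is universal, then $\theta$ is injective, and so is $\theta'$ by (\ref{sptheta}). Since $K$ vanishes for $f'$, so does $D^0$. By Step 4 of the proof of Theorem~\ref{trop}, the extension at $f'$ is universal.
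\end{proof}

\begin{lemma}\label{map}
Let $\hat h$ and $\hat f$ be families of maps containing $f$. Let $\mu:\ex F(\hat h)\to\ex F(\hat f)$ be a map preserving the base points, and suppose that its tropical part lifts to a morphism of extensions. If $\hat f$ has versal tropical structure at $f$, such a $\mu$ exists near the base point.

After restricting $\hat h$ to a neighbourhood of $f$, there is a pullback square
\[\begin{array}{ccc}\ex X(\hat h)&\xrightarrow{\ \Phi\ }&\ex X(\hat f)\\ \downarrow&&\downarrow\\ \ex F(\hat h)&\xrightarrow{\ \mu\ }&\ex F(\hat f)\end{array}\]
that is the identity on $\ex X$, such that in charts around each point of $Y$,
\[\hat h=\hat f\circ\Phi+\delta\qquad\text{with }\delta|_Y=0 .\]
In particular, for any metric on $\hat{\ex B}$ and any $\epsilon>0$, the distance between $\hat h$ and $\hat f\circ\Phi$ is less than $\epsilon$ over a neighbourhood of $f$.
\end{lemma}

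\begin{proof}
If $\hat f$ is versal at $f$, choose a morphism of extensions. In centred charts, lift its map of base polytopes to the monomial map that preserves the base points. This gives $\mu$.

The families $\ex X(\hat h)$ and $\mu^*\ex X(\hat f)$ have the same fibre $\ex X$, and the morphism identifies their tropical structures along it. By Lemma~\ref{central}, applied in both directions, the identity of $\ex X$ extends to an isomorphism between their restrictions over $\ex F_0\subset\ex F(\hat h)$. By Lemma~\ref{extend}, this extends to an isomorphism over $\ex F(\hat h)$ between neighbourhoods of $Y$. Both families are proper, so it is an isomorphism over a neighbourhood of the base point. This gives $\Phi$.

The maps $\hat h$ and $\hat f\circ\Phi$ agree on $\ex X$ and have the same tropical structure along $Y$. By Lemma~\ref{central} they agree over $\ex F_0$, so they differ by a function $\delta$ that vanishes on $Y$. Locally, the path $\hat f\circ\Phi+\tau\delta$, for $0\leq\tau\leq1$, has length at most a constant times $|\delta|$. The last claim follows from compactness of $Y$ and properness.
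\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $f:\ex X\to\hat{\ex B}$ be a map to a fibre of $\hat{\ex B}\to\ex G$, where $\ex X$ is a complete connected exploded manifold none of whose polytopes contains a line. Then the tropical structure of $f$ has a universal extension, with base polytope $P_u$. Let $f_0$ be the associated family over $\ex F_0=\ex T_{P_u^\circ}$, and let $\Gamma$ be its automorphism group.
\begin{enumerate}
\item The group $\Gamma$ acts freely and transitively on the set of morphisms $f\to f_0$, and acts effectively on $\totl{\ex X}$.
\item For any compact Lie group $G$ acting on $f_0$, the family $f_0$ extends to a $G$-equivariant family $\hat f$, over a neighbourhood of $\ex F_0$ in $\ex T_{P_u}$, that has universal tropical structure at each of its members. Every morphism $f\to\hat f$ has image in $f_0$.
\item Any family of maps containing a member $f'$ of $\hat f$ is, near $f'$, a small modification of a pullback of $\hat f$, in the sense of Lemma~\ref{map}.
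\item Given a $G$-invariant fibrewise almost complex structure on $\ex X_0$, we may choose $\hat f$ so that it extends to a $G$-invariant one on $\ex X(\hat f)$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $L=0$, so $K$ and $A(f)$ are trivial, and the universal extension $\PP'$ exists by Theorem~\ref{trop}. Theorem~\ref{realize}, with the trivial group, extends $f_0$ to a family over a neighbourhood of $\ex F_0$ in $\ex T_{P_u}$. By Lemma~\ref{open}, this family is universal at every member of $f_0$.

\step{The action on morphisms.}
Let $\iota_1,\iota_2:f\to f_0$ be morphisms. Each determines a universal extension of the tropical structure of $f$, with base polytope $P_u$. There is a unique isomorphism between these extensions. By Lemma~\ref{central}, the isomorphism $\iota_2\iota_1^{-1}$ of fibres extends to a map $g:\ex X_0\to\ex X_0$ with this tropical structure. The uniqueness in that lemma shows that $g$ is invertible, covers a monomial automorphism of $\ex F_0$, and satisfies $f_0g=f_0$. So $g\in\Gamma$ and $g\iota_1=\iota_2$.

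Any element of $\Gamma$ taking $\iota_1$ to $\iota_2$ induces a morphism from the first extension, restricted over $P_u^\circ$, to the second. This morphism is unique by universality, so the element equals $g$ by Lemma~\ref{central}. Hence the action is free and transitive. The argument also shows that every element of $\Gamma$ preserves $P_u$ and the polytopes of $\PP'$.

\step{Effectivity on the smooth part.}
Suppose that $g\in\Gamma$ acts trivially on $Y$, and fix $x\in Y$. Call a germ $\tilde w$ of an exploded function on $\ex X_0$ at $x$ \emph{fixed} if $g^*\tilde w=h\tilde w$ for a $\CC^*$-valued function $h$ with $h(x)=1$. All functions are $g$-invariant, so this property depends only on the tropical part of $\tilde w$. The tropical parts of fixed germs form a group $\mathcal R$ of integral-affine functions on $\Delta'=\PP'(x)$. It contains the constants and the functions pulled back by $\varphi'$.

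We claim that $\mathcal R$ contains $u'$ for every supporting function $u$ of $\Delta$. Since $g$ preserves each stratum near $x$, it preserves each horizontal face of $\Delta'$. So it fixes each $\ell_i'$, and therefore fixes $u'$, which is a linear combination of them. If $\tilde w$ has tropical part $u'$, then $g^*\tilde w=h\tilde w$ for some function $h$. The function $\totl{\tilde w}$ is invariant, so $h=1$ wherever $\totl{\tilde w}\neq0$. The point $x$ lies in the closure of this set, which proves the claim.

Let $S$ be a vertex of $\Delta$. The tangent cone at $S$ contains no line, so the $u'$ with $u(S)=0$ generate all integral-affine functions that vanish on the graph of $\sigma_S$. Consequently, if $a\in\mathcal R$, then the function $a(s,\sigma_S(s))$ on the base is also in $\mathcal R$. The corresponding monomial on $\ex F_0$ is then $g$-invariant. Take for $a$ the functions that vanish on the graph of $\sigma_{S_0}$ and those pulled back by $\varphi'$, and let $x$ vary. By Remark~\ref{concrete}, the monomials obtained generate all monomials on $\ex F_0$, up to constants.

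Thus, at every $x$, the group $\mathcal R$ contains all functions pulled back from the base and all functions vanishing on the graph of $\sigma_S$. So every germ is fixed, and $g$ is the identity. This completes (1).

\step{The equivariant family.}
We have seen that $G$ preserves $P_u$. Theorem~\ref{realize} therefore gives an equivariant family $\hat f$, and also gives (4). By Lemma~\ref{open}, after restricting to an invariant neighbourhood of $\ex F_0$, the family is universal at each member.

If $f$ is isomorphic to a member lying over the interior of a face $Q$ of $P_u$, then $Q$ is the base of a universal extension for $f$. So $Q$ has the same dimension as $P_u$, and $Q=P_u$. This proves (2), and (3) follows from Lemma~\ref{map}.
\end{proof}

\begin{remark}
Let $f$ be a stable curve with domain $(\ex C,j)$, where $\ex C\neq\ex T$. Let $G\subset\Gamma$ be the subgroup preserving $j$. An element of $\Gamma$ preserves $j$ on $\ex X_0$ as soon as it does so on one fibre. So $G$ acts freely and transitively on the holomorphic morphisms $f\to f_0$. By (1) it embeds in the automorphism group of $\totl f$, so it is finite. Parts (2) and (4) now give \cite[Theorem 4.8]{uts}.
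\end{remark}

The same lemmas apply when the polytopes of $\ex X$ contain lines.

\begin{thm}\label{general}
Let $f$ be a map from any complete connected exploded manifold to a fibre of $\hat{\ex B}\to\ex G$.
\begin{enumerate}
\item There is a family $\hat f$ containing $f$ with versal tropical structure at $f$. Near $f$, every family containing $f$ is a small modification of a pullback of $\hat f$, in the sense of Lemma~\ref{map}.
\item The family can be chosen with universal tropical structure at $f$ if and only if $A(f)$ is trivial.
\item If $K=0$, it can be chosen versal at each of its members. If $A(f)$ is also trivial, it can be chosen universal at each of its members.
\end{enumerate}
\end{thm}

\begin{proof}
Take a full extension from Theorem~\ref{trop}, universal if $A(f)$ is trivial, and realize it by Theorem~\ref{realize}. Then apply Lemmas~\ref{map} and~\ref{open}. The necessity in (2) is Theorem~\ref{trop}(3).
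\end{proof}

For example, the curve $\ex T\to\ex T^k$ given by $\tilde z\mapsto\tilde z^\alpha$ has a universal family exactly when $\alpha\in\Z^k$ is primitive. The hypothesis $K=0$ cannot be removed from (3), even when $A(f)$ is trivial.

\begin{example}\label{counter}
Let the target be a point. Let $\ex C$ be a curve whose smooth part is a torus with two points identified, so that $\totl{\ex C}\simeq(S^1\times S^1)\vee S^1$. Let $K$ be the local system with fibre $\Z^2$ and monodromy
\[\gamma=\begin{pmatrix}0&-1\\1&1\end{pmatrix}\]
around one circle of the torus, and trivial monodromy around the other two circles. Let $\ex X\to\ex C$ be the associated flat bundle with fibre $\ex T^2$.

Since $\det(\gamma-1)=1$, the group $A(f)$ is trivial, and so are $H^0(Y,K)$ and $H^2(Y,K)$. As $Y$ has Euler characteristic $-1$, the group $H^1(Y,K)$ has rank $2$. The functor $N$ is the direct sum of $K$ and the corresponding functor for $\ex C$. Hence $D=H^1(Y,K)\oplus\Z$ has rank $3$. By Lemma~\ref{map}, any family containing $\ex X$ is locally pulled back from a family with a three-dimensional base polytope. So its class at any nearby member has rank at most $3$.

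Now smooth the node of $\ex C$, and extend $K$ over this family of curves. We obtain a family containing $\ex X$ whose general member $\ex X'$ is a flat $\ex T^2$-bundle over a closed surface of genus $2$. For this member, $D=H^1(\totl{\ex X'},K)$ has rank at least $4$. By Lemma~\ref{map}, a family that is versal at $\ex X$ has members of this form arbitrarily close to $\ex X$. Its class at those members is not surjective, so it is not versal there.
\end{example}

We finish with the case in which the target is a point.

\begin{cor}\label{smoothing}
Let $\ex X$ be a complete connected exploded manifold, and let $D$ be the group associated to its map to a point.
\begin{enumerate}
\item Let $\star\in\R^k\times\ex T_P$ have tropical part $0\in P^\circ$. Germs at $\star$ of families with fibre $\ex X$ are classified, up to isomorphisms that are the identity on $\ex X$ and on the base, by the homomorphisms $\theta:N_P\to D$ with $P\subset P_\theta$.
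\item Suppose that the polytopes of $\ex X$ are bounded. There is a closed smooth manifold $M$, and a family containing $\ex X$, with fibres diffeomorphic to $M$ arbitrarily close to $\ex X$. In any family containing $\ex X$, every sufficiently close fibre that is a smooth manifold is diffeomorphic to $M$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), combine Theorem~\ref{trop}(1), Theorem~\ref{realize}, and Lemma~\ref{map} with $\mu$ the identity.

For (2), take $v_H$ to be the position of the face $H$ modulo its own directions. These are compatible real velocities, so by Remark~\ref{concrete} they define $\xi\in D\otimes\R$. We have $\rho_{S,i}(\tau\xi)=(1+\tau)\ell_i(S)$, so all the functions $\rho_{S,i}$ vanish at $-\xi$. Their linear parts have no common kernel, because the $\alpha_i$ span. Thus $P_u$ is a cone with vertex $-\xi$.

By Lemma~\ref{poly}(1), the polytopes $\Delta_s$ are all points exactly when $s$ is this vertex. By $(*)$ in the proof of Lemma~\ref{open}, the nearby fibres of the universal family that are smooth manifolds are therefore those over the open stratum of $\ex T_{P_u}$. This stratum is dense, and meets a small chart in a connected smooth manifold. Over it, the family is a proper submersion of smooth manifolds. By Ehresmann's theorem its fibres are all diffeomorphic, and we let $M$ be one of them. The last claim follows from Lemma~\ref{map}.
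\end{proof}

\end{document}
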